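# Symmetry Restoration in the Static Vacuum of de Sitter Spacetime at Any Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We consider the quartic O(N) model, $N\ge2$, in the static coordinates of de Sitter space. The radial component of the field is kept, and no expansion is made in the coupling or in $1/N$. The theory is defined on a lattice that is uniform in the tortoise coordinate $x$, with an angular resolution that may grow toward the horizon. We prove that the symmetry is unbroken, however deep the potential is, and we determine how correlations decay. In the static vacuum the correlation between the observer and a point near the horizon is asymptotic to a positive constant times $1/x$. Along the observer's world line it falls as the inverse square of imaginary time. These universal exponents replace the parameter-dependent one that Kaiser and Chodos obtained from a free Goldstone field. The asymptotic formula extends to every temperature.

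## 1. Introduction

It has been known since the work of Ratra [1] and of Ford and Vilenkin [2] that long-wavelength fluctuations in de Sitter space tend to restore a continuous symmetry. For interacting fields this has been confirmed at large $N$ [3,4] and by stochastic methods [5]. These later results concern the de Sitter invariant state, which a geodesic observer finds to be thermal.

Kaiser and Chodos [6] examined the observer's own vacuum, the ground state of the static Hamiltonian. They fixed the modulus of an O(2) field at $\rho_0$ and treated its phase as a free field. With the de Sitter radius $\alpha$ restored, their result for the approach to the horizon is

$$
\langle\Phi(0)\cdot\Phi(x)\rangle\propto x^{-\eta},\qquad \eta=\frac1{4\pi^2\alpha^2\rho_0^2}. \tag{1.1}
$$

They took this as evidence of restoration, and left open the possibility of a subtler kind of breaking. We know of no treatment of their problem beyond this approximation.

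There is a reason to distrust the approximation. The potential is multiplied by a redshift factor that vanishes at the horizon, so it does not fix the modulus in the region responsible for (1.1). That region instead acts on $\Phi$ as an ohmic bath (compare [7,8]), which suggests a spin chain with inverse-square interactions. Such chains were studied by Kosterlitz [9]. For spins of fixed length with $N\le4$, Spohn and Zwerger [10] proved that correlations above the critical temperature decay like the interaction, and pointed out that spin-wave theory fails. Our use of a Simon inequality follows their work.

The field theory is not such a chain. Its variables are unbounded, it interacts at every distance from the horizon, and the number of degrees of freedom on a sphere may grow without limit. We control these features and prove, for the lattice theory of section 2, that in the static vacuum

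$$
\langle\Phi^1(0,0)\,\Phi^1(\tau,x)\rangle=\big(\chi+o(1)\big)\,\frac{x}{\pi(x^2+\tau^2)},\qquad x\to\infty, \tag{1.2}
$$

uniformly in the imaginary time $\tau$, with $0<\chi<\infty$. The correlator is averaged over angles. We also prove that the order parameter vanishes at least linearly with an external source. The full statement is collected in section 4.

## 2. The static system

In imaginary time the static metric is

$$
ds^2=\Omega^2(d\tau^2+dx^2)+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),\qquad r=\alpha\tanh\frac x\alpha,\qquad \Omega=\frac1{\cosh(x/\alpha)} . \tag{2.1}
$$

The observer is at $x=0$ and the horizon at $x=\infty$. Let $d\omega$ be the solid angle normalized to one, and $\nabla$ the gradient on the unit sphere. The action of a real $N$-component field is

$$
S=4\pi\!\int\! d\tau\,dx\,d\omega\;r^2\Big\{\tfrac12|\partial_\tau\Phi|^2+\tfrac12|\partial_x\Phi|^2+\frac{\Omega^2}{2r^2}|\nabla\Phi|^2+\Omega^2\Big(\frac\lambda4|\Phi|^4+\frac{m^2}2|\Phi|^2\Big)\Big\}. \tag{2.2}
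$$

Here $\lambda>0$, and $m^2$ is any real number. The case $N=2$, $m^2=-\lambda\rho_0^2$ is the model from which [6] starts.

To define the theory we set $\tau=at$ and $x=aj$. The integer $t$ is taken modulo $M$, so the inverse temperature is $\beta=aM$, and $|t|$ means distance on this circle. The shells are $j=1,\dots,W-1$, and the field vanishes on a wall at $j=W$.

Each shell is divided into finitely many cells, in the same way at all times, and the field is constant on each cell. A site $z$ consists of a time $t_z$, a shell $j_z$ and a cell of normalized solid angle $\omega_z$. We write $(t,j)$ for the set of sites with given time and shell, and $\nu_j$ for the largest value of $1/\omega_z$ in shell $j$.

Replace derivatives by differences, give the radial links the weight $r_jr_{j+1}$, and put $\psi=\sqrt{4\pi}\,r_j\Phi$. Since $r_0=0$, the action becomes

$$
S=\tfrac12(\psi,L\psi)+\sum_z\omega_z\Big(\frac{\lambda_{j_z}}4|\psi_z|^4-\frac{\mu_{j_z}}2|\psi_z|^2\Big), \tag{2.3}
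$$

$$
(\psi,L\psi)=\sum_{t}\sum_{j=0}^{W-1}\int d\omega\,\Big\{|\psi_{t+1,j}-\psi_{t,j}|^2+|\psi_{t,j+1}-\psi_{t,j}|^2\Big\}+\sum\gamma_{zz'}|\psi_z-\psi_{z'}|^2 , \tag{2.4}
$$

with $\psi_{t,0}=\psi_{t,W}=0$. The last sum runs over pairs in the same set $(t,j)$ and represents the angular gradient. Its coefficients may be any time-independent nonnegative numbers. The couplings are

$$
\lambda_j=\frac{\lambda a^2\Omega_j^2}{4\pi r_j^2},\qquad \mu_j=-a^2\Omega_j^2m^2-\frac{r_{j+1}-2r_j+r_{j-1}}{r_j}. \tag{2.5}
$$

To leave room for counterterms, we allow any sequences $\lambda_j>0$ and $\mu_j$ subject to

$$
\text{(A)}\quad\sum_j j^2|\mu_j|<\infty,\qquad\qquad\text{(B)}\quad\sum_j j^3\lambda_j\nu_j<\infty . \tag{2.6}
$$

Condition (B) is used only for lower bounds and exact asymptotics.

The couplings (2.5) decay like $\Omega_j^2\sim4e^{-2aj/\alpha}$. They therefore satisfy (A) for every angular resolution, and (B) whenever $\nu_j\le C\,\Omega_j^{-2}j^{-5}$. Thus the angular cutoff may follow the blueshift up to a power of its logarithm. By (3.6) below, the tadpole is at most $(N+2)j\lambda_j\nu_j$, so under (B) a mass counterterm of this size preserves (A).

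The same construction works in any spacetime dimension $d\ge3$, with $r^{(d-2)/2}$ in place of $r$. For $d=3$ both conditions hold on the fully isotropic lattice, $\nu_j\sim\Omega_j^{-1}$.

Write $X=\psi^1$ and $Y=\psi^2$. We study

$$
g(t,j)=\sum_{o\in(0,1)}\ \sum_{y\in(t,j)}\omega_o\omega_y\langle X_oX_y\rangle,\qquad G(\tau,x)=\frac{g(t,j)}{4\pi r_1r_j}. \tag{2.7}
$$

This is the correlation between the field at the observer (the innermost shell) and the field on the sphere at $x$.

An *equilibrium state* will mean a pointwise limit of correlation functions as $W\to\infty$, with $M$ fixed or tending to infinity. The *static vacuum* is obtained by letting $M\to\infty$ first, which projects on the ground state of the transfer operator. Our bounds show that the limits exist along subsequences, and the results hold for all of them.

The positive constants $c,C$ may depend on $N$, the couplings and the cells, but never on $M$, $W$, $t$ or $j$.

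## 3. The correlation functions

Until limits are taken, $M$ and $W$ are finite and all integrals are finite-dimensional.

**The free kernel.** Let $p_j(t)$ be the Poisson kernel of the lattice half-plane. Its Fourier transform in $t$ is $\zeta(k)^j$, where $\zeta+\zeta^{-1}=4-2\cos k$ and $0<\zeta\le1$. It is positive, has sum one, and satisfies $p_i*p_j=p_{i+j}$. We use the standard asymptotic formula [11, section 8.1]

$$
p_j(t)=\big(1+o(1)\big)\frac{j}{\pi(j^2+t^2)},\qquad j\ge1,\quad j^2+t^2\to\infty . \tag{3.1}
$$

In particular, the ratio of $p_j(t)$ to $j/(j^2+t^2)$ is bounded above and below. The periodic kernel $P_j(t)=\sum_np_j(t+nM)$ has the same convolution law, and

$$
P_i(t)\le C\max\Big(\frac ij,\frac ji\Big)P_j(t),\qquad \frac c{1+|t|^2}\le P_1(t)\le\frac C{1+|t|^2}. \tag{3.2}
$$

The Green function of the half-cylinder that vanishes at $j=0$ has Fourier transform $(\zeta^{|j-i|}-\zeta^{j+i})/(\zeta^{-1}-\zeta)$. Hence

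$$
\Gamma(t;j,i)=\sum_{k=0}^{\min(i,j)-1}P_{|j-i|+1+2k}(t),\qquad \Gamma(t;j,1)=P_j(t). \tag{3.3}
$$

Convolving with $P_i$ gives at most $i$ kernels, with indices between $j+1$ and $j+2i-1$. By (3.2) there is a $C_1\ge1$ such that

$$
\sum_s\Gamma(t-s;j,i)\,P_i(s)\le C_1\,i^2P_j(t). \tag{3.4}
$$

Let $\Gamma_W$ be the Green function with the wall present. Then $0\le\Gamma_W\le\Gamma$, and $\sum_t\Gamma_W=\min(i,j)-ij/W$, while $\sum_t\Gamma=\min(i,j)$. So $\Gamma-\Gamma_W\le ij/W$.

On angle-independent functions, $L$ acts as $\omega_z$ times the two-dimensional lattice operator $-\Delta$. Therefore

$$
\sum_{z'\in(s,i)}L^{-1}(z,z')\,\omega_{z'}=\Gamma_W(t_z-s;j_z,i). \tag{3.5}
$$

Schwarz's inequality along radial lines gives $\omega_zf_z^2\le j_z\,(f,Lf)$ for any $f$, so that

$$
L^{-1}(z,z)\le j_z\nu_{j_z}. \tag{3.6}
$$

**Two inequalities.** Consider a finite system of two-component spins $(X,Y)$ with ferromagnetic pair couplings, rotation-invariant site potentials and a nonnegative source for $X$.

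(I) The expectations of $X_z$ and of $\psi_z\cdot\psi_y$ are nonnegative. They do not increase when a nondecreasing function of any $|\psi_u|$ is added to the action. This is Ginibre's inequality [12].

(II) Suppose the site potentials are convex functions of $|\psi|^2$. If $F$ is a monomial in $X$ and $F'$ is a monomial in $Y$, then $0\le\langle FF'\rangle\le\langle F\rangle\langle F'\rangle$ [13].

We recall why (II) holds. Given the moduli $|X_z|$ and $|Y_z|$, the signs form two independent Ising ferromagnets. By Griffiths' inequalities, the conditional means of $F$ and $F'$ are nonnegative increasing functions of the respective moduli. The logarithms of the two partition functions also have nonnegative mixed derivatives. Together with convexity, this is the FKG condition for the variables $(|X|,-|Y|)$, and (II) follows.

**A comparison model.** Using (A), fix $R\ge1$ with

$$
C_1\sum_{i\ge1}i^2|\mu_{R+i}|\le\tfrac12 , \tag{3.7}
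$$

and take $W\ge2R+2$. Let $\langle\cdot\rangle_*$ denote the model (2.3) with $N=2$ and with $\lambda_j$ set to zero for $j>R$. Write $G_*(z,y)=\langle X_zX_y\rangle_*$.

In the original model, condition on the components $3,\dots,N$. The pair $(X,Y)$ then has the comparison action plus nondecreasing functions of $X_z^2+Y_z^2$. Applying (I) and averaging over the conditioning gives

$$
0\le\langle X_zX_y\rangle\le G_*(z,y). \tag{3.8}
$$

Call the shells $j\le R$ the core, and the rest the exterior. The exterior field of the comparison model is Gaussian, with quadratic form $K=L_R-\mu\omega$, where $L_R$ is the restriction of $L$ to the exterior. The radial Schwarz inequality and (3.7) give $|\mu|\omega\le\frac12L_R$, so $K\ge\frac12L_R>0$. The off-diagonal entries of $K$ are nonpositive, so the entries of $K^{-1}$ are nonnegative.

Given the core field, the exterior field has covariance $K^{-1}$ and mean $H\psi$, where

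$$
H(y,u)=-\sum_wK^{-1}(y,w)L(w,u)\ge0 .
$$

Here $u$ lies in shell $R$ and $w$ in shell $R+1$. The sum of $-L(w,u)$ over $u\in(t_w,R)$ is $\omega_w$.

Expand $K^{-1}=\sum_k(L_R^{-1}\mu\omega)^kL_R^{-1}$ and apply (3.5) with the shells counted from $R$. By (3.4) and (3.7), each further factor of $|\mu|$ reduces the bound by one half. Thus

$$
\sum_{u\in(s,R)}H(y,u)\le2P_{j_y-R}(t_y-s). \tag{3.9}
$$

Integrating out the exterior leaves a model on the core with a fixed number $n_R$ of sites per time slice. It has quartic site potentials with bounded quadratic coefficients. Its interaction is $-\sum_{\{u,v\}}J_{uv}\,\psi_u\cdot\psi_v$, with

$$
J_{uv}=-L(u,v)-\sum_wL(u,w)H(w,v),\qquad 0\le J_{uv}\le\frac C{1+|t_u-t_v|^2}. \tag{3.10}
$$

Call its action $S_*$. The identity $\langle\psi_u\cdot\partial S_*/\partial\psi_u\rangle_*=2$ implies

$$
c\,\langle|\psi_u|^4\rangle_*\le2+C\max_v\langle|\psi_v|^2\rangle_* .
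$$

Choosing $u$ to attain the maximum shows that $G_*\le C$ on the core. In the exterior, (3.9) and the argument for (3.6) then give

$$
G_*(z,z)\le C\,j_z\nu_{j_z}, \tag{3.11}
$$

which therefore holds at every site.

**A first decay estimate.** For a function $\theta$ on the core, define the local rotation

$$
D=\sum_u\theta_u\Big(X_u\frac\partial{\partial Y_u}-Y_u\frac\partial{\partial X_u}\Big).
$$

Integration by parts gives the Ward identity

$$
\langle DF\rangle_*=\langle F\,DS_*\rangle_*,\qquad DS_*=\sum_{\{u,v\}}J_{uv}(\theta_u-\theta_v)(Y_uX_v-X_uY_v). \tag{3.12}
$$

Taking $F=DS_*$, we find

$$
\langle(DS_*)^2\rangle_*=2\sum_{\{u,v\}}J_{uv}(\theta_u-\theta_v)^2G_*(u,v). \tag{3.13}
$$

For an interval $I$ of $\ell$ consecutive times, let $X_I=\ell^{-1}\sum_{t_u\in I}X_u$, with $u$ in the core. Define $Y_I$ likewise, and put $q(\ell)=\langle X_I^2\rangle_*$.

Let $I'$ be another such interval at distance at least $\kappa\ell$ from $I$, where $\kappa\ge3$ is an integer. Pick $t_0\in I$ and set $\theta_u=\Theta(|t_u-t_0|)$. Here $\Theta(d)$ equals $1$ for $d\le\ell$, equals $\ln(\kappa\ell/d)/\ln\kappa$ for $\ell\le d\le\kappa\ell$, and vanishes beyond. Then (3.13) is at most

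$$
C\sum_{d>d'\ge0}\frac{(\Theta(d)-\Theta(d'))^2}{(d-d')^2}\le\frac C{\ln\kappa}. \tag{3.14}
$$

To check the last step, split the sum in two.

- If $d\le2d'$, a term is at most $(d'\ln\kappa)^{-2}$, and it vanishes unless $\ell/2<d'<\kappa\ell$. There are $d'$ values of $d$, so these terms total at most $C/\ln\kappa$.
- If $d>2d'$, a term vanishes unless $d>\ell$. Put $e=\min(d,\kappa\ell)$. Since $\sum_{d'<e}\ln^2(e/\max(d',1))\le Ce$, these terms total at most $C(\ln\kappa)^{-2}\sum_{d>\ell}e/d^2\le C/\ln\kappa$.

Now use (3.12) with $F=Y_IX_{I'}$, for which $DF=X_IX_{I'}$. By (II), $\langle F^2\rangle_*\le q(\ell)^2$. Schwarz's inequality gives

$$
\langle X_IX_{I'}\rangle_*\le C\,q(\ell)/\sqrt{\ln\kappa}.
$$

Divide an interval of length $Q\ell\le M/2$ into $Q$ pieces of length $\ell$. At most $(2\kappa+1)Q$ ordered pairs of pieces are too close for this bound, and each of them contributes at most $q(\ell)$. Hence

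$$
q(Q\ell)\le\Big(\frac{2\kappa+1}Q+\frac C{\sqrt{\ln\kappa}}\Big)q(\ell).
$$

Fix $\kappa$, and then $Q$, so that the bracket is at most $1/2$. We obtain

$$
q(Q^k)\le C\,2^{-k}\qquad\text{whenever } Q^k\le M/2 . \tag{3.15}
$$

**The inverse-square bound.** Let $o$ be a core site, and let $B$ be the set of core sites with $|t_u-t_o|\le b$. For a core site $y\notin B$, use (3.12) with $\theta=1_B$ and $F=Y_oX_y$. By (II), the terms carrying a minus sign can be dropped and the others factorized. This is the Aizenman–Simon derivation [14] of Simon's inequality [15]:

$$
G_*(o,y)\le\sum_{v\notin B}U(o,v)\,G_*(v,y),\qquad U(o,v)=\sum_{u\in B}G_*(o,u)J_{uv}. \tag{3.16}
$$

Set $U(o,v)=0$ for $v\in B$. By (3.10),

$$
\sum_vU(o,v)\le C\sum_{u\in B}\frac{G_*(o,u)}{b+1-|t_u-t_o|}.
$$

Positivity and time translation invariance imply $\sum_{|t_u-t_o|\le\ell/2}G_*(o,u)\le2\ell\,q(\ell)$. The average of $\sum_vU(o,v)$ over $0\le b\le\ell/2$ is therefore at most $Cq(\ell)\ln(2\ell)$.

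By (3.15), this is at most $1/2$ for some $\ell_0=Q^k$ independent of $M$ and $W$, provided $M\ge2\ell_0$. For each $o$ we can then choose $b\le\ell_0$, independently of $t_o$, so that

$$
\sum_vU(o,v)\le\tfrac12,\qquad U(o,v)\le\frac C{1+|t_o-t_v|^2}. \tag{3.17}
$$

For all core sites we now have $G_*\le CE+UG_*$, where $E(o,y)$ is the indicator of $|t_o-t_y|\le\ell_0$. Iteration gives $G_*\le C\sum_{k\ge0}U^kE$.

The row sums of $U^k$ are at most $2^{-k}$. By time translation invariance, its column sums are at most $n_R2^{-k}$. In a path of $k$ steps that covers a time $|t|$, some step covers at least $|t|/k$. Applying the pointwise bound in (3.17) to that step, we get

$$
U^k(o,v)\le\frac{Ck^32^{-k}}{1+|t_o-t_v|^2},\qquad k\ge1 .
$$

Summing over $k$ proves $G_*(o,y)\le CP_1(t_y-t_o)$ on the core. For $M<2\ell_0$ the same bound follows from $G_*\le C$.

If $y$ is exterior, $G_*(o,y)=\sum_uH(y,u)G_*(u,o)$. By (3.9) this is at most $CP_{j_y-R+1}(t_y-t_o)$. With (3.2) and (3.8), we conclude that for $o\in(0,1)$ and every $y\in(t,j)$,

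$$
0\le\langle X_oX_y\rangle\le G_*(o,y)\le C\,P_j(t). \tag{3.18}
$$

**The lower bound.** From here on assume (B) as well. Then $\varepsilon_i=|\mu_i|+i\lambda_i\nu_i$ satisfies $\sum_i i^2\varepsilon_i<\infty$.

We use the random walk representation of Brydges, Fröhlich and Spencer [16]. Let $\mathcal M_{oy}$ be the measure on paths from $o$ to $y$ of the continuous-time walk with generator $-L$, integrated over their duration. Its mass is $L^{-1}(o,y)$. If $\sigma_z$ is the time a path spends at $z$, then

$$
\langle X_oX_y\rangle=\int d\mathcal M_{oy}\,\langle e^{-V}\rangle,\qquad V=\sum_z\omega_z\Big[(\lambda_{j_z}|\psi_z|^2-\mu_{j_z})\sigma_z+\lambda_{j_z}\sigma_z^2\Big]. \tag{3.19}
$$

Here $V$ is the change of the potential under $|\psi_z|^2\to|\psi_z|^2+2\sigma_z$, and the expectation is that of the interacting model. The Markov property gives

$$
\int d\mathcal M_{oy}\,\sigma_z^k=k!\,L^{-1}(o,z)\,L^{-1}(z,z)^{k-1}L^{-1}(z,y).
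$$

Average $o$ and $y$ as in (2.7). By (3.5), the resulting path measure $\mathcal M$ has mass $\Gamma_W=\Gamma_W(t;j,1)$. Equations (3.4)–(3.6), (3.8) and (3.11) yield

$$
\int d\mathcal M\,\langle V\rangle\le C\sum_{i,s}\varepsilon_i\,P_i(s)\,\Gamma(t-s;j,i)\le C\,P_j(t).
$$

Jensen's inequality now gives $g\ge\Gamma_W\exp(-CP_j/\Gamma_W)$. As $W\to\infty$ the ratio $P_j/\Gamma_W$ tends to one. In every equilibrium state, therefore,

$$
g(t,j)\ge c\,P_j(t). \tag{3.20}
$$

**The approach to the horizon.** The Schwinger–Dyson equation of the original model, averaged with the help of (3.5), reads

$$
g(t,j)=\Gamma_W(t;j,1)-\sum_{i,s}\Gamma_W(t-s;j,i)\,f(s,i). \tag{3.21}
$$

Here $f(s,i)$ is the average of $\langle(\lambda_i|\psi_z|^2-\mu_i)X_zX_o\rangle$ over $z\in(s,i)$ and $o\in(0,1)$.

By O(N) invariance, $\langle|\psi_z|^2X_zX_o\rangle=(N+2)\langle Y_z^2X_zX_o\rangle$. Condition on the other components, and apply (II) followed by (I). This gives

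$$
0\le\langle Y_z^2X_zX_o\rangle\le G_*(z,z)\,G_*(z,o).
$$

From (3.11), (3.18) and (3.2) we then have

$$
|f(s,i)|\le C\varepsilon_iP_i(s)\le\frac{C\,i\,\varepsilon_i}{1+|s|^2}. \tag{3.22}
$$

Pass to a subsequence on which $f$ converges pointwise. Since $\Gamma_W\le j$, dominated convergence shows that (3.21) holds in the limit, with $\Gamma$ in place of $\Gamma_W$.

Divide this equation by $P_j(t)$. By (3.4), the terms belonging to shell $i$ total at most $Ci^2\varepsilon_i$, uniformly in $t$ and $j$. We may therefore take $j\to\infty$ for each $i$ separately.

For $j>i$, the function $\Gamma(\cdot\,;j,i)$ is a sum of $i$ kernels $P_n$ with $|n-j|<i$. Fix an integer $b\ge1$.

- For $|s|\le b$, (3.1) gives $P_n(t-s)/P_j(t)\to1$ uniformly in $t$.
- For $|s|>b$, (3.22) gives $|f(s,i)|\le C_iP_b(s)/b$. These terms contribute at most $C_iP_{n+b}(t)/b$, which is at most $C_i'P_j(t)/b$ once $j\ge b$.

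Let $j\to\infty$, and then $b\to\infty$. Uniformly in $t$,

$$
\frac{g(t,j)}{P_j(t)}\longrightarrow\chi_0=1-\sum_{i,s}i\,f(s,i). \tag{3.23}
$$

The bounds (3.18) and (3.20) show that $c\le\chi_0\le C$.

## 4. Symmetry breaking

Decay of the two-point function is only one test of restoration. A more direct test is to favor one direction in field space and see whether the observer notices. Add $-\sum_z\omega_zh_{j_z}X_z$ to the action, with $h_j\ge0$.

The argument for (3.8) gives $0\le\langle X_o\rangle_h\le\langle X_o\rangle_{*,h}$. The Ward identity for a global rotation in the comparison model is

$$
\langle X_o\rangle_{*,h}=\sum_z\omega_zh_{j_z}\langle Y_oY_z\rangle_{*,h}. \tag{4.1}
$$

By (II), $\langle Y_oY_z\rangle_{*,h}$ does not increase with $h$. It is therefore at most $G_*(o,z)$.

To sum this over time, repeat the expansion leading to (3.9) with all times summed. With shells counted from $R$, the Green function is then at most $i\,(1-j/(W-R))$. Using (3.7) and returning to the original labels, we get

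$$
\sum_uH(z,u)\le2\,\frac{W-j_z}{W-R}.
$$

On the core, $G_*$ is summable in time. Time translation invariance thus gives $\sum_{t_z}G_*(o,z)\le C(1-j_z/W)$ in every shell. Inserting this in (4.1) bounds the order parameter.

To express our results in the original variables, put

$$
\mathcal P_\beta(\tau,x)=\sum_n\frac{x}{\pi\,[x^2+(\tau+n\beta)^2]}=\frac1\beta\,\frac{\sinh(2\pi x/\beta)}{\cosh(2\pi x/\beta)-\cos(2\pi\tau/\beta)}, \tag{4.2}
$$

keeping only $n=0$ when $\beta=\infty$. We have proved the following.

**Theorem.** *Consider the model (2.3) with $N\ge2$, $\lambda_j>0$ and condition (A). There are constants $c,C>0$, independent of the temperature and of the wall, with these properties.*

*(i) For $W\ge2R+2$, every nonnegative source and every site $o$ of the innermost shell,*

$$
0\le\langle\psi^1_o\rangle_h\le C\sum_j\Big(1-\frac jW\Big)h_j . \tag{4.3}
$$

*(ii) In every equilibrium state, including the static vacuum, $0\le G\le C\,\mathcal P_\beta$.*

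*(iii) If (B) also holds, then $G\ge c\,\mathcal P_\beta$. Moreover, uniformly in $\tau$,*

$$
G(\tau,x)=\big(\chi+o(1)\big)\,\mathcal P_\beta(\tau,x)\qquad\text{as }x\to\infty, \tag{4.4}
$$

*where $\chi=a\chi_0/(4\pi r_1\alpha)$ lies between $c$ and $C$.*

A uniform covariant source $-h\int\!\sqrt{\det g_{\mu\nu}}\;\Phi^1$ has $h_j=\sqrt{4\pi}\,a^2r_j\Omega_j^2h$, which is summable. So the order parameter is $O(h)$, uniformly as the wall is removed and the temperature goes to zero.

Holding the field on the wall at a fixed value $\Phi_0$ amounts to a source in shell $W-1$. By (4.3), its effect at the observer is $O(|\Phi_0|/W)$. Neither procedure produces a state with broken symmetry.

Now assume (B). In the static vacuum, (4.4) gives the correlation studied in [6]:

$$
G(0,x)\sim\frac\chi{\pi x}\sim\frac{2\chi}{\pi\alpha\,|\ln(1-r/\alpha)|},\qquad r\to\alpha . \tag{4.5}
$$

The exponent is $1$ for all $\lambda$, $\rho_0$ and $N$. In (1.1), by contrast, it becomes arbitrarily small as $\alpha\rho_0$ grows. Along the world line, $G(\tau,a)$ lies between two positive multiples of $\tau^{-2}$ for large $\tau$.

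The latter statement also excludes a Goldstone mode from the spectrum of the field at the observer. The transfer operator is positive, so in the vacuum $g(t,1)=\int e^{-E|t|}d\varrho(E)$ for a positive measure $\varrho$. This representation survives the limit $W\to\infty$.

For $0<E\le1$, taking $t=\lceil1/E\rceil$ gives $\varrho([0,E])\le e^2g(t,1)\le CE^2$. Conversely, for even $t>0$ and any $k>0$,

$$
\frac c{t^2}\le g(t,1)\le\varrho([0,k/t])+e^{-k/2}g(t/2,1).
$$

For a large fixed $k$, the last term is at most $c/(2t^2)$. Hence, for small $E$,

$$
cE^2\le\varrho([0,E])\le CE^2 . \tag{4.6}
$$

The low-energy spectral weight is ohmic, as for a massive free field, however deep the potential may be.

At a positive temperature $T$, including the Gibbons–Hawking value, (4.4) gives $G\to\chi T>0$ at the horizon, while (4.3) still holds. A nonzero limit of this correlator is therefore not a sign of symmetry breaking when $T>0$.

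## 5. Discussion

The conclusion of Kaiser and Chodos, that the observer's vacuum is symmetric, survives in the interacting lattice theory. Their decay law does not. A free phase field is reflected at small $x$ with a Neumann condition, which produces logarithmic fluctuations and the exponent $\eta$. Equation (4.4) shows that the full field behaves at long distances as if it obeyed a Dirichlet condition. To leading order, the interaction enters only through the amplitude $\chi$.

When $\alpha\rho_0$ is large we expect (1.1) to describe an intermediate range of $x$, with (4.5) setting in much closer to the horizon. This is what the renormalization group suggests for spin chains [9], but we have not estimated the crossover scale. The continuous symmetry is essential to the proof, through the rotations in (3.12). For one component, an inverse-square chain can order [17].

The theorem holds for every lattice spacing, but its constants are not uniform as $a\to0$, and we make no claim about a continuum limit. Nor have we shown that different subsequences give the same value of $\chi$.

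Finally, (2.6) narrowly excludes the four-dimensional lattice that stays isotropic all the way to the horizon and carries covariant counterterms. In that case $\mu_j$ and $\lambda_j\nu_j$ do not decay, and the near-horizon region is an interacting theory on hyperbolic space. Studies of conical defects in the critical O(N) model [18], and of its large-$N$ limit on hyperbolic space [19], indicate that such a region can become unstable at low temperature. Whether the static vacuum then acquires a condensate near the horizon is a question that the present method leaves open.

## References

[1] B. Ratra, Phys. Rev. D **31**, 1931 (1985).

[2] L. H. Ford and A. Vilenkin, Phys. Rev. D **33**, 2833 (1986).

[3] J. Serreau, Phys. Rev. Lett. **107**, 191103 (2011).

[4] L. Di Pietro, V. Gorbenko and S. Komatsu, arXiv:2312.17195.

[5] G. Lazzari and T. Prokopec, arXiv:1304.0404.

[6] A. Kaiser and A. Chodos, arXiv:hep-th/9501130.

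[7] M. Mirbabayi, arXiv:2010.06604.

[8] J. Wilson-Gerow, A. Dugad and Y. Chen, arXiv:2405.00804.

[9] J. M. Kosterlitz, Phys. Rev. Lett. **37**, 1577 (1976).

[10] H. Spohn and W. Zwerger, J. Stat. Phys. **94**, 1037 (1999), arXiv:cond-mat/9811219.

[11] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[12] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[13] J. L. Monroe, J. Math. Phys. **16**, 1809 (1975); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976). For comparisons between different $N$, see also H. Kunz, C. E. Pfister and P. A. Vuillermot, J. Phys. A **9**, 1673 (1976).

[14] M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).

[15] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

[16] D. Brydges, J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).

[17] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).

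[18] M. A. Metlitski, C. A. Fuertes and S. Sachdev, Phys. Rev. B **80**, 115122 (2009), arXiv:0904.4477.

[19] H. R. Hampapura, A. Lawrence and S. Stanojevic, arXiv:1811.04109.
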